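\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Compactness and the number of peaks of positive solutions to a zero mass problem in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the set of all positive solutions to the zero mass problem
$$-\Delta u=f(u),\qquad u\in D_0^{1,2}(\Omega),$$
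is compact for every smooth exterior domain $\Omega\subset\R^N$, $N\geq3$. Here $f$ behaves like a subcritical power at infinity and like a supercritical power $s^{q-1}$ at the origin. No symmetry and no bound on the energy or the Morse index is assumed. If the domain is dilated by a factor $R$, the energy and the number of peaks of every positive solution are $O(R^{N-2})$. In dimension three we find the exact exponent: outside a ball of radius $R$ the maximal energy is of order $R^{(q-4)/(q-2)}$, up to a logarithmic factor. We also show that, for $N\geq4$, the largest number of peaks that a solution can have on a regular polygon is of order $R$.
\end{abstract}

\section{Introduction}

We study the set $\cS_R$ of all positive solutions to the problem
\begin{equation}\label{prob}
-\Delta u=f(u),\qquad u\in D_0^{1,2}(\Omega_R).
\end{equation}
Here $\Omega_R:=R\,\Omega$, $R\geq1$, and $\Omega$ is a smooth domain in $\R^N$, $N\geq3$, whose complement is nonempty and lies in the closed unit ball. Every smooth exterior domain is of this form. The standard example of the nonlinearities that we consider is
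\begin{equation}\label{eq:model}
f(s)=\frac{s^{q-1}}{1+s^{q-p}},\qquad 2<p<2^*:=\frac{2N}{N-2}<q.
\end{equation}

The limit problem
\begin{equation}\label{limprob}
-\Delta u=f(u),\qquad u\in D^{1,2}(\R^N),
\end{equation}
has a ground state, by the work of Berestycki and Lions \cite{bl}. In exterior domains, positive solutions were found by Esteban and Lions \cite{el} in the radial case, by Benci and Micheletti \cite{bm} for small obstacles, and by Khatib and Maia \cite{km} for arbitrary obstacles under a uniqueness assumption on \eqref{limprob}. Sign-changing solutions were obtained by Clapp and Culebro \cite{cc}.

Our starting point is the paper \cite{cmp} by Clapp, Maia and Pellacci. For $N\geq4$ and each fixed $n\geq2$, they obtained a positive solution with $n$ peaks, placed on a regular polygon outside a ball whose radius is large enough in terms of $n$. They left the case $N=3$ open. They also proved that the symmetric minimizers behind their result exist for \emph{every} radius and \emph{every} $n$.

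This leads to two questions. Can a fixed exterior domain carry positive solutions with arbitrarily many peaks? This does happen for Schr\"odinger equations with slowly decaying potentials \cite{wy,cps}. If it cannot, how many peaks can there be? The blow-up method \cite{gs} bounds the height of the peaks but not their number, and we know of no earlier bound for the energy of the positive solutions to \eqref{prob}. In the Neumann problem studied in \cite{lnw,awz}, the optimal number of spikes is dictated by the finite volume of the domain. No such restriction is available here.

Our assumptions on $f$ are the following. Both hold for \eqref{eq:model}.
\begin{enumerate}
\item[$(f1)$] $f\in\mathcal C^1[0,\infty)$, $f(0)=0$, $f'>0$ in $(0,\infty)$, and there are $2<p<2^*<q$ such that the limits $\lim_{s\to0}s^{2-q}f'(s)$ and $\lim_{s\to\infty}s^{2-p}f'(s)$ exist and are positive and finite.
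\item[$(f2)$] For some $\theta>2$ and all $s>0$, \ $\theta F(s)\leq f(s)s<f'(s)s^2$, where $F(s):=\int_0^sf$.
\end{enumerate}
We set
$$\|u\|^2:=\int_{\R^N}|\nabla u|^2,\qquad J(u):=\frac12\|u\|^2-\int_{\R^N}F(u),\qquad \alpha:=\frac{2}{q-2}\in\Big(0,\frac{N-2}{2}\Big).$$

Our main result is the following.

\begin{theorem}\label{thm:main}
If $f$ satisfies $(f1)$, then $\cS_R$ is compact in $D_0^{1,2}(\Omega_R)$ for every $R\geq1$. Moreover, there is a constant $C=C(N,f,\Omega)$ such that, for all $R\geq1$ and $u\in\cS_R$,
\begin{enumerate}
\item[$(a)$] $\lim_{|x|\to\infty}|x|^{N-2}u(x)\leq CR^{N-2-\alpha}$,
\item[$(b)$] $\|u\|^2+\int f(u)\leq CR^{N-2}$,
\item[$(c)$] $\|u\|^2+\int f(u)\leq CR^{1-\alpha}\big(\log(2+R)\big)^{1+\alpha}$ \ if $N=3$.
\end{enumerate}
\end{theorem}

Since $|\nabla u|$ is uniformly bounded, the set $\{u\geq s\}$ can be covered by $C_s\int f(u)$ unit balls for each $s>0$. So $(b)$ and $(c)$ also bound the number of peaks.

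Next, let $\Omega$ be the complement of the closed unit ball. As in \cite{cmp}, we write $x=(z,y)\in\mathbb C\times\R^{N-2}$ and let the groups $\Gamma_n:=\mathbb Z_n\times O(N-2)$ and $\Gamma_\infty:=\mathbb S^1\times O(N-2)$ act coordinatewise. We denote the ground state energy of \eqref{limprob} by $c_0$, and we define
$$\nn(R):=R\quad\text{if }N\geq4,\qquad\qquad \nn(R):=R^{1-\alpha}\quad\text{if }N=3.$$

\begin{theorem}\label{thm:peaks}
Let $\Omega_R=\{|x|>R\}$ and let $f$ satisfy $(f1)$ and $(f2)$. There are $s_0,C>0$ with the following properties.
\begin{enumerate}
\item[$(a)$] For each $\eta>0$ there is $\eps>0$ such that, whenever $2\leq n\leq\eps\,\nn(R)$, there is a $\Gamma_n$-invariant solution $u_{R,n}\in\cS_R$, which is not $\Gamma_\infty$-invariant, such that $\{u_{R,n}>s_0\}$ has exactly $n$ components and
$$(1-\eta)nc_0<J(u_{R,n})<nc_0.$$
\item[$(b)$] If $N\geq4$ and $n\geq C\,\nn(R)$, or if $N=3$ and $n\geq C\,\nn(R)(\log(2+R))^{1+\alpha}$, then every $\Gamma_n$-invariant solution in $\cS_R$ is $\Gamma_\infty$-invariant.
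\end{enumerate}
\end{theorem}

Thus, the solutions of the type considered in \cite{cmp} exist for $n$ up to order $R$ if $N\geq4$, and not beyond. In dimension three the threshold is smaller and depends on $q$. In that dimension, Theorems \ref{thm:main}$(c)$ and \ref{thm:peaks}$(a)$ give the growth exponent for all positive solutions, symmetric or not.

\begin{corollary}\label{cor:N=3}
Let $N=3$, $\Omega_R=\{|x|>R\}$, and let $f$ satisfy $(f1)$ and $(f2)$. There are $c,C>0$ such that, for $R$ large enough,
$$c\,R^{\frac{q-4}{q-2}}\leq\max_{u\in\cS_R}J(u)\leq C\,R^{\frac{q-4}{q-2}}(\log R)^{\frac{q}{q-2}}.$$
\end{corollary}

The estimate in Theorem \ref{thm:main}$(a)$ is optimal in every dimension. For $N\geq4$ we do not determine the exact growth of the maximal energy; see Remark \ref{rem:sharp}.

The proof of Theorem \ref{thm:main} combines moving planes \cite{gnn} with Pohozaev identities, as de Figueiredo, Lions and Nussbaum \cite{dln} did in bounded domains. In an exterior domain the usual reflection inequality is false, because $u$ vanishes on the obstacle. We show that it holds away from the mirror image of the obstacle, for planes which stay at a distance of order $R$ beyond the center of mass of $-\Delta u$. The number of peaks plays no role in this argument. If $(a)$ failed, it would produce a positive finite energy solution to the supercritical Lane--Emden equation, and there is none. The use of a barrier to correct the reflection inequality goes back to Chen and Lin \cite{cl}, and the integral form of the method to Terracini \cite{t}.

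To prove Theorem \ref{thm:peaks}$(a)$ we use the penalization of del Pino and Felmer \cite{df} with a Hardy type weight, as in \cite{mvs}, and we minimize over the position of the penalized region as well. As in Byeon's work on three-dimensional annuli \cite{b}, the solutions are obtained by a local, rather than global, minimization. No uniqueness or nondegeneracy for \eqref{limprob} is needed.

In Section \ref{sec:charge} we introduce the charge and the center of a solution. Section \ref{sec:planes} contains the moving plane argument, and Theorem \ref{thm:main} is proved in Section \ref{sec:energy}. In Section \ref{sec:peaks} we construct the multipeak solutions. Section \ref{sec:remarks} completes the proof of Theorem \ref{thm:peaks} and discusses optimality.

\section{The charge and the center of a positive solution}\label{sec:charge}

In Sections \ref{sec:charge} to \ref{sec:energy} we assume only $(f1)$. In Sections \ref{sec:charge} and \ref{sec:planes} we also allow $\Omega=\R^N$. Functions are extended by $0$ outside $\Omega_R$. Unless we say otherwise, $c$ and $C$ are positive constants which depend only on $N$, $f$ and $\Omega$. We write $\Phi(x)=c_N|x|^{2-N}$ for the fundamental solution of $-\Delta$, $B_r:=B_r(0)$, and
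$$\beta:=(N-2)(q-2)>4.$$

\begin{lemma}\label{lem:sup}
Every $u\in\cS_R$ belongs to $\mathcal C^2(\overline{\Omega_R})$, is $O(|x|^{2-N})$ at infinity, and satisfies $u+|\nabla u|\leq C$.
\end{lemma}

\begin{proof}
An $H^1$-solution of $|\Delta v|\leq C|v|^{2^*-1}$ is locally bounded, up to a smooth boundary on which it vanishes \cite{bk}. As $f(s)\leq Cs^{2^*-1}$, this applies to $u$, and also to its Kelvin transform near $0$. This gives the first two statements. In particular, $u$ attains its maximum.

The boundaries $\partial\Omega_R$ are uniformly smooth for $R\geq1$. So, if the maxima were unbounded, rescaling at the maximum points would give a bounded positive solution to $-\Delta v=v^{p-1}$ in $\R^N$, or in a half-space with zero boundary values. By \cite{gs} there is none. The gradient bound follows from elliptic estimates.
\end{proof}

Hence, for $0\leq s\leq\max u$,
\begin{equation}\label{eq:f}
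cs^{q-1}\leq f(s)\leq Cs^{q-1},\qquad 0\leq f'(s)\leq Cs^{q-2}.
\end{equation}
In $\R^N$ we have $-\Delta u=\mu:=f(u)\,dx-|\nabla u|\,dS|_{\partial\Omega_R}$, and $f(u)=O(|x|^{2-N-\beta})$. So $|\mu|$ has finite second moments, and $u=\Phi*\mu$ satisfies
\begin{equation}\label{eq:expansion}
u(x)=Q\,\Phi(x-\xi)+O(|x|^{-N})\quad\text{as }|x|\to\infty,\qquad Q:=\mu(\R^N),\quad \xi:=\frac1Q\int x\,d\mu.
\end{equation}
Note that $Q>0$, because $u$ is positive and superharmonic near infinity. We call $Q$ the \emph{charge} and $\xi$ the \emph{center} of $u$.

It is convenient to replace $\mu$ by a positive measure. Let $h$ be the harmonic function in $\Omega_R$ which vanishes on $\partial\Omega_R$ and tends to $1$ at infinity, and set
$$\nu:=h\,f(u)\,dx.$$
By the maximum principle, $0\leq1-h(y)\leq R/|y|$.

\begin{lemma}\label{lem:nu}
For every $u\in\cS_R$ we have $\nu(\R^N)=Q$, \ $\left|\int(y-\xi)\,d\nu(y)\right|\leq CRQ$, and
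\begin{equation}\label{eq:rep}
|u(x)-\Phi*\nu(x)|\leq\frac{CR}{|x|}\big(\Phi*\nu(x)+Q\,\Phi(x)\big)\qquad\text{if }|x|\geq4R.
\end{equation}
\end{lemma}

\begin{proof}
Fix $|x|\geq4R$. Let $\varphi(y):=\Phi(x-y)-\Phi(x)$, and let $\tilde\varphi$ be the harmonic function in $\Omega_R$ which equals $\varphi$ on $\partial\Omega_R$ and vanishes at infinity. The Green function of $\Omega_R$ is $G(x,\cdot)=h\Phi(x)+\varphi-\tilde\varphi$. Therefore,
$$G(x,\cdot)-h\,\Phi(x-\cdot)=(1-h)\varphi-\tilde\varphi.$$
We have $|\varphi(y)|\leq C|y||x|^{1-N}$ for $|y|\leq|x|/2$, and so $|\tilde\varphi|\leq CR|x|^{1-N}$. It follows that
\begin{equation}\label{eq:green}
|G(x,y)-h(y)\Phi(x-y)|\leq\frac{CR}{|x|}\,h(y)\big(\Phi(x-y)+\Phi(x)\big)
\end{equation}
for $|y|\geq2R$, where $h\geq\frac12$. In $\Omega_R\cap B_{2R}$ the maximum principle gives $|\varphi-\tilde\varphi|\leq CR|x|^{1-N}h$, so \eqref{eq:green} holds there too.

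Integrating \eqref{eq:green} against $f(u)$ we obtain \eqref{eq:rep} with $\nu(\R^N)$ in place of $Q$. Now compare the expansion of $\Phi*\nu$ at infinity with \eqref{eq:expansion}. The terms of order $|x|^{2-N}$ give $\nu(\R^N)=Q$, and those of order $|x|^{1-N}$ give the bound for the first moment.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $u\in\cS_R$, $B_{2r}(x)\subset\Omega_R$ and $m:=\inf_{B_r(x)}u$. Then
$$\int_{B_r(x)}f(u)\leq Cr^{N-2}m\qquad\text{and}\qquad m\leq Cr^{-\alpha}.$$
If $B_r(x)\cap B_{4R}=\emptyset$, then also $m\leq CQr^{2-N}$.
\end{lemma}

\begin{proof}
The Green function of $B_{2r}(x)$ is at least $cr^{2-N}$ on $B_r(x)\times B_r(x)$. This gives the first inequality. By \eqref{eq:f} it implies $r^2m^{q-1}\leq Cm$, which is the second one. The last one follows by averaging \eqref{eq:rep} over $B_r(x)$.
\end{proof}

\section{Moving planes in the presence of an obstacle}\label{sec:planes}

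Our goal in this section is the following estimate.

\begin{proposition}\label{prop:charge}
Every $u\in\cS_R$ satisfies $Q\leq CR^{N-2-\alpha}$.
\end{proposition}

We need some notation and three lemmas. Fix $u\in\cS_R$ and a unit vector $e_0$ such that $\xi=|\xi|e_0$. For a unit vector $e$ and $\lambda\in\R$, let $H=H(e,\lambda):=\{x:x\cdot e>\lambda\}$. Let $x^*$ be the reflection of $x$ in $\partial H$, and set
$$w_H(x):=u(x^*)-u(x).$$
At the points where both $x$ and $x^*$ lie in $\Omega_R$, \eqref{eq:f} gives
\begin{equation}\label{eq:w}
-\Delta w_H=\gamma(x)w_H,\qquad 0\leq\gamma(x)\leq C\max\{u(x),u(x^*)\}^{q-2}.
\end{equation}
For $\tau\geq4R$ we consider the family of half-spaces
$$\cH_\tau:=\Big\{H(e,\lambda):\lambda\geq\max\{\xi\cdot e,\tfrac34|\xi|\}+\tau\Big\}.$$
The mirror image of the obstacle lies in $\overline{B_R(2\lambda e)}$. Let $D_H:=B_{\kappa\lambda}(2\lambda e)$, where $\kappa\in(0,\frac14]$ will be fixed in Lemma \ref{lem:strict}. We say that $H$ is \emph{good} if $w_H\geq0$ in $H\smallsetminus D_H$.

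\begin{lemma}\label{lem:cone}
Let $\tau\geq4R$ and assume that every $H\in\cH_\tau$ is good. Then, with $C$ independent of $\kappa$,
\begin{enumerate}
\item[$(a)$] $u(x)\leq C\min\{|x|^{-\alpha},Q|x|^{2-N}\}$ \ if $|x|\geq\frac54(|\xi|+\tau)$,
\item[$(b)$] $u(\xi+y)\leq C\min\{|y|^{-\alpha},Q|y|^{2-N}\}$ \ if $|y|\geq8\tau$ and $y\in\Sigma:=\{y:y\cdot e_0\geq-\frac14|y|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H(e,\lambda)$ is good, then $\partial_eu\leq0$ on $\partial H$. Hence,
\begin{equation}\label{eq:mono}
\partial_eu(x)\leq0\qquad\text{whenever }x\cdot e\geq\max\{\xi\cdot e,\tfrac34|\xi|\}+\tau.
\end{equation}

$(a)$: If $x\cdot e\geq\frac9{10}|x|$ and $0\leq s\leq\frac1{10}|x|$, then $(x-se)\cdot e\geq|\xi|+\tau$, and \eqref{eq:mono} gives $u(x)\leq u(x-se)$. These points $x-se$ fill a truncated cone, which is disjoint from $B_{4R}$ and contains a ball of radius $c|x|$. Now apply Lemma \ref{lem:inf}.

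$(b)$: For $y\in\Sigma$ there is a spherical cap of fixed aperture whose elements satisfy $e\cdot e_0\geq\frac34$ and $y\cdot e\geq\frac14|y|$. For such $e$ we have $\xi\cdot e\geq\frac34|\xi|$, and $(\xi+y-se)\cdot e\geq\xi\cdot e+\tau$ if $0\leq s\leq\frac18|y|$. We conclude as before.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:strict}
There is $\kappa\in(0,\frac14]$ and, for each $M>0$, there is $\eps(M)\in(0,\frac\kappa4]$ with the following property. Assume that
\begin{equation}\label{eq:scale}
Q\leq M\tau^{N-2-\alpha},\qquad R\leq\eps(M)\tau,
\end{equation}
and that every $H\in\cH_\tau$ is good. Then every $H=H(e,\lambda)\in\cH_\tau$ satisfies $w_H>0$ in $H\smallsetminus D_H$, and
\begin{equation}\label{eq:defect}
w_H(x)\geq-\frac{CR\lambda^{-\alpha}}{|x-2\lambda e|}\qquad\text{in }H.
\end{equation}
\end{lemma}

\begin{proof}
Write $w:=w_H$, $D:=D_H$ and $b:=2\lambda e$. Note that $\lambda\geq\tau$ and $\lambda\geq\frac34(|\xi|+\tau)$. In $D$ we have $|x|\geq\frac74\lambda$, so Lemma \ref{lem:cone}$(a)$ yields
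$$a:=\sup_Du\leq C\min\{\lambda^{-\alpha},Q\lambda^{2-N}\}.$$

\emph{Step 1: the effect of the obstacle.} At the points of $D\smallsetminus\overline{B_R(b)}$ where $w<0$ we have $\gamma\leq Ca^{q-2}\leq C_0\lambda^{-2}$, with $C_0$ independent of $\kappa$. We fix $\kappa$ such that $6C_0\kappa^2\leq1$, and we define
$$\psi(x):=aR\,\frac{2-\exp(-s/\kappa\lambda)}{s},\qquad s:=|x-b|.$$
This function is decreasing in $s$ and $N\geq3$, so
$$-\Delta\psi\geq \frac{aR}{(\kappa\lambda)^{2}}\,\frac{\exp(-s/\kappa\lambda)}{s}>0\qquad\text{for }s>0.$$
In particular, $-\Delta\psi>C_0\lambda^{-2}\psi$ in $D\smallsetminus\{b\}$.

We have $w\geq-a\geq-\psi$ if $s\leq R$, and $w\geq0$ in $H\smallsetminus D$. Suppose that $\sigma:=\sup_H(-w/\psi)>1$. Then $w+\sigma\psi$ has a zero minimum at an interior point of $D\smallsetminus B_R(b)$. At that point $-\Delta(w+\sigma\psi)=\sigma(-\Delta\psi-\gamma\psi)>0$, which is impossible. Hence $w\geq-\psi$ in $H$, and this proves \eqref{eq:defect}. It also shows that $w+\psi$ is nonnegative and superharmonic in $H\smallsetminus\overline{B_R(b)}$.

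\emph{Step 2: the effect of the center.} For $\rho\geq3\lambda$ let
$$Y(\rho):=\rho^{N-1}\int_{\{|\vartheta|=1,\ \vartheta\cdot e>0\}}w(\lambda e+\rho\vartheta)\,(\vartheta\cdot e)\,d\vartheta.$$
Since $|x^*-\xi|^2=|x-\xi|^2-4(x\cdot e-\lambda)(\lambda-\xi\cdot e)$, the expansion \eqref{eq:expansion} gives
$$Y(\infty)=c\,Q(\lambda-\xi\cdot e)\geq c\,Q\tau.$$
If $x\in H$ and $|x-\lambda e|=\rho\geq3\lambda$, then $w(x)\geq0$, and both $|x|$ and $|x^*|$ are at least $\frac23\rho\geq2\lambda$. By Lemma \ref{lem:cone}$(a)$ and \eqref{eq:scale},
$$\gamma(x)\leq CQ^{q-2}\rho^{-\beta}\leq CM^{q-2}\lambda^{\beta-2}\rho^{-\beta}.$$
The function $\vartheta\cdot e$ is the first Dirichlet eigenfunction of the hemisphere, with eigenvalue $N-1$. So \eqref{eq:w} yields
$$0\leq-(\rho^{1-N}Y')'\leq CM^{q-2}\lambda^{\beta-2}\rho^{1-N-\beta}\,Y.$$
As $Y$ is bounded, $\rho^{1-N}Y'$ decreases to $0$. Hence $Y$ is nondecreasing and, integrating twice, we get
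$$Y(\infty)-Y(\rho)\leq CM^{q-2}(\lambda/\rho)^{\beta-2}\,Y(\infty).$$
Thus, there is $\Theta=\Theta(M)\geq3$ such that $Y(\rho_0)\geq cQ\tau$ for $\rho_0:=\Theta\lambda$.

\emph{Step 3: comparison of both effects.} In $H\smallsetminus B_{\rho_0}(\lambda e)$ the function $w$ is nonnegative and superharmonic. So it dominates the Poisson integral of its values on the hemisphere $H\cap\partial B_{\rho_0}(\lambda e)$. The Poisson kernel is obtained from that of the exterior of a ball by odd reflection. At the points of $B':=B_{\rho_0/2}((\lambda+2\rho_0)e)$ it is at least $c\rho_0^{1-N}(\vartheta\cdot e)$. Therefore,
$$w\geq c\rho_0^{1-N}Y(\rho_0)\geq c_MQ\tau\lambda^{1-N}\qquad\text{in }B',$$
where $c_M$ denotes positive constants which may depend on $M$.

Now compare $w+\psi$ with the harmonic measure of $\partial B'$ in $H\smallsetminus\overline{B'\cup B_{\kappa\lambda/2}(b)}$. Up to a similarity, this configuration depends only on $\kappa$ and $\Theta$. Hence $w+\psi\geq c_MQ\tau\lambda^{1-N}$ on $\partial D$. On the other hand, $\psi\leq CQR\lambda^{1-N}$ on $\partial D$. So $w>0$ on $\partial D$ if $\eps(M)$ is small enough, and the strong maximum principle gives $w>0$ in $H\smallsetminus D$.
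\end{proof}

\begin{lemma}\label{lem:planes}
If \eqref{eq:scale} holds, then every $H\in\cH_\tau$ is good.
\end{lemma}

\begin{proof}
Let $H\in\cH_\tau$ be such that $w_H\geq0$ on $\partial D_H$. Let $E:=\{x\in H\smallsetminus D_H:w_H(x)<0\}$ and $v:=w_H1_E\in D^{1,2}(\R^N)$. By \eqref{eq:w} and the inequalities of H\"older and Sobolev,
\begin{equation}\label{eq:small}
\|v\|^2\leq C\int_Eu^{q-2}v^2\leq C\Big(\int_Eu^{N/\alpha}\Big)^{2/N}\|v\|^2.
\end{equation}
So $H$ is good if $\int_Eu^{N/\alpha}$ is small enough. Note that $u^{N/\alpha}$ is integrable, because $N/\alpha>2^*$.

On $\partial D_H$ we have $|x^*|=\kappa\lambda$ and $|x|\geq\frac74\lambda$. Hence, by \eqref{eq:expansion} and \eqref{eq:small}, there is $\lambda_0$, depending on $u$, such that $H(e,\lambda)$ is good for all $e$ and all $\lambda\geq\lambda_0$.

Let $\tau_0$ be the infimum of the numbers $\tau'\geq\tau$ for which every $H\in\cH_{\tau'}$ is good. By continuity, every $H\in\cH_{\tau_0}$ is good. As \eqref{eq:scale} holds for $\tau_0$, Lemma \ref{lem:strict} gives $w_H>0$ in $H\smallsetminus D_H$. Then \eqref{eq:small} and dominated convergence show that all half-spaces close to $H$ are good. The set $\{H(e,\lambda)\in\cH_{\tau_0}:\lambda\leq\lambda_0\}$ is compact, so $\tau_0>\tau$ would contradict the definition of $\tau_0$.
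\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:charge}]
Assume that there are $u_k\in\cS_{R_k}$, with charges $Q_k$ and centers $\xi_k$, such that
$$L_k:=Q_k^{1/(N-2-\alpha)}\qquad\text{satisfies}\qquad r_k:=R_k/L_k\to0.$$
Then $L_k\to\infty$. After rotating the domains, we may assume that $\xi_k=|\xi_k|e_0$ for a fixed $e_0$. Define
$$U_k(y):=L_k^\alpha u_k(\xi_k+L_ky),\qquad f_k(s):=L_k^{\alpha+2}f(L_k^{-\alpha}s),\qquad\nu_k:=h_kf_k(U_k)\,dy,$$
where $h_k$ is the function $h$ in the variable $y$. By $(f1)$, $f_k(s)\to a_0s^{q-1}$ locally uniformly, for some $a_0>0$. By Lemma \ref{lem:nu}, $\nu_k$ is a probability measure and
\begin{equation}\label{eq:moment}
\int y\cdot e_0\,d\nu_k\to0.
\end{equation}
For each fixed $s>0$ and $k$ large, \eqref{eq:scale} holds with $\tau=sL_k$ and $M=s^{2+\alpha-N}$. So Lemmas \ref{lem:planes} and \ref{lem:cone}$(b)$ give
\begin{equation}\label{eq:Uk}
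U_k(y)\leq C\min\{|y|^{-\alpha},|y|^{2-N}\}\qquad\text{in }\Sigma\smallsetminus B_{8s},
\end{equation}
with $C$ independent of $s$.

By \eqref{eq:Uk}, $|y|$ is uniformly integrable on $\Sigma$ with respect to the measures $\nu_k$. Outside $\Sigma$ we have $|y|\leq4(y\cdot e_0)^-$, where $t^\pm:=\max\{\pm t,0\}$. So \eqref{eq:moment} shows that $\int|y|\,d\nu_k\leq C$. Hence, a subsequence of $(\nu_k)$ converges weakly to a probability measure $\nu_\infty$, and
\begin{equation}\label{eq:moment2}
\int(y\cdot e_0)^-d\nu_\infty\leq\int(y\cdot e_0)^+d\nu_\infty<\infty.
\end{equation}
Then $\Phi*\nu_k\to U:=\Phi*\nu_\infty>0$ in $L^1_{\mathrm{loc}}$. The rescaled obstacle lies in a ball of radius $r_k\to0$. So, passing to a subsequence and using \eqref{eq:rep}, we have $U_k\to U$ and $h_k\to1$ almost everywhere. By Fatou's lemma and \eqref{eq:Uk},
\begin{equation}\label{eq:fatou}
\nu_\infty\geq a_0U^{q-1}dy\quad\text{in }\R^N,\qquad\text{with equality in the interior of }\Sigma.
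\end{equation}

Next we apply \eqref{eq:defect} to $H(e_0,|\xi_k|+sL_k)$. After rescaling, its right-hand side is bounded in absolute value by $Cs^{-\alpha}r_k|y-b_k|^{-1}$ for some points $b_k$, so it tends to $0$ in $L^1_{\mathrm{loc}}$. Letting $k\to\infty$ and then $s\to0$ we obtain
$$U(y^*)\geq U(y)\qquad\text{a.e. in }H_0:=\{y\cdot e_0>0\},$$
where $y^*$ is now the reflection in $\partial H_0$. By \eqref{eq:fatou}, the reflected measure $\nu_\infty^*$ satisfies $\nu_\infty^*\geq\nu_\infty$ in $H_0$. But \eqref{eq:moment2} says that $\int_{H_0}y\cdot e_0\,d(\nu_\infty^*-\nu_\infty)\leq0$. Therefore $\nu_\infty^*=\nu_\infty$, and $U$ is symmetric with respect to $\partial H_0$.

The interior of $\Sigma$ and its reflection cover $\R^N\smallsetminus\{0\}$. Thus,
$$-\Delta U=a_0U^{q-1}\quad\text{and}\quad0<U\leq C\min\{|y|^{-\alpha},|y|^{2-N}\}\qquad\text{in }\R^N\smallsetminus\{0\}.$$
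By gradient estimates, the boundary terms on $\partial B_\rho$ in the Pohozaev identity are $O(\rho^{N-2-2\alpha})$ as $\rho\to0$ and $O(\rho^{2-N})$ as $\rho\to\infty$. Since $2\alpha<N-2$, we get $\big(\frac Nq-\frac{N-2}2\big)\int U^q=0$. This is a contradiction, because $q>2^*$.
\end{proof}

By Proposition \ref{prop:charge}, \eqref{eq:scale} holds with a fixed $M$ and $\tau=R/\eps(M)$. So Lemma \ref{lem:planes} yields the following.

\begin{corollary}\label{cor:decay}
There is $C_1$ such that the estimates $(a)$ and $(b)$ of Lemma \ref{lem:cone} hold with $\tau=C_1R$, for all $R\geq1$ and $u\in\cS_R$.
\end{corollary}

\section{An upper bound for the energy of positive solutions}\label{sec:energy}

The charge gives little weight to the peaks which are close to $\partial\Omega_R$. To count them we estimate $\cM:=\int_{\Omega_R}f(u)$.

\begin{proposition}\label{prop:mass}
Every $u\in\cS_R$ satisfies $\cM\leq CR^{N-2}$. If $N=3$, then
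$$\cM\leq CR^{1-\alpha}(\log(2+R))^{1+\alpha}.$$
\end{proposition}

We will use the divergence-free tensor
$$T:=\nabla u\otimes\nabla u-\big(\tfrac12|\nabla u|^2-F(u)\big)\mathrm{Id}.$$
In dimension three one can find spheres on which $T$ is quadratically small, no matter how many peaks they enclose.

\begin{lemma}\label{lem:sphere}
Let $N=3$, $u\in\cS_R$, $B_{8r}(x_0)\subset\Omega_R$ and $m:=\inf_{B_r(x_0)}u$. There is $\rho\in(r,2r)$ such that
$$\int_{\partial B_\rho(x_0)}|T|\leq Cm^2\log(2+r).$$
\end{lemma}

\begin{proof}
Translate $x_0$ to $0$. As $f(u)/u\leq C$, Harnack's inequality holds for $u$ at all scales up to $1$. If $r\leq1$, it gives $u+r|\nabla u|\leq Cm$ in $B_{2r}$, and any $\rho$ will do.

Let $r>1$ and $g:=f(u)1_{B_{4r}}$. By Lemma \ref{lem:inf}, $\int g\leq Crm$. In $B_{4r}$, $u$ is the sum of the Green potential of $g$ and a harmonic function lying between $0$ and $u$. Hence, in $B_{2r}$,
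$$u(x)\leq Cm+C\int\frac{g(y)}{|x-y|}\,dy,\qquad|\nabla u(x)|\leq\frac{Cm}r+C\int\frac{g(y)}{|x-y|^2}\,dy.$$
We apply the weak type inequality for the maximal function to $s\mapsto\int_{\partial B_s}g$. It yields $\rho\in(r,2r)$ such that
\begin{equation}\label{eq:shell}
\int_{\{||y|-\rho|<s\}}g\leq Cms\quad\text{for all }s>0,\qquad\text{and so}\qquad\int_{\partial B_\rho}g\leq Cm.
\end{equation}
For $x\in\partial B_\rho$ and $0\leq j\leq j_0:=\lceil\log_26r\rceil$, set $k_j(x):=4^{-j}\int_{B_{2^j}(x)}g$. By \eqref{eq:shell} and Fubini's theorem,
$$\sup_{\partial B_\rho}k_j\leq Cm2^{-j},\qquad\int_{\partial B_\rho}k_j\leq Cm2^j.$$
By Harnack's inequality and \eqref{eq:f}, $g\leq Ck_0(x)$ in $B_1(x)$. Therefore, on $\partial B_\rho$,
$$u\leq Cm+C\sum_j2^jk_j\leq Cmj_0,\qquad|\nabla u|\leq\frac{Cm}r+C\sum_jk_j.$$
It follows that
$$\int_{\partial B_\rho}|\nabla u|^2\leq Cm^2+C\sum_{i\leq j}m^22^{i-j}\leq Cm^2j_0,\qquad\int_{\partial B_\rho}F(u)\leq\int_{\partial B_\rho}ug\leq Cm^2j_0,$$
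as claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
Fix a smooth vector field $X_1$ which equals the outer unit normal on $\partial\Omega$ and is supported in a thin tubular neighborhood of $\partial\Omega$. Let $X(x):=X_1(x/R)$. The divergence theorem gives
\begin{equation}\label{eq:I}
I:=\int_{\partial\Omega_R}|\nabla u|^2=2\int_{\Omega_R}T:DX.
\end{equation}
By the definition of $Q$ and Proposition \ref{prop:charge},
\begin{equation}\label{eq:M}
\cM=Q+\int_{\partial\Omega_R}|\nabla u|\leq CR^{N-2-\alpha}+CR^{\frac{N-1}2}I^{\frac12}.
\end{equation}
Since $\|u\|^2=\int f(u)u\leq C\cM$ and $F(u)\leq f(u)u$, we have $\int|T|\leq C\cM$. So $I\leq C\cM/R$, and \eqref{eq:M} yields $\cM\leq CR^{N-2}$.

Now let $N=3$. By Vitali's lemma we can cover $\Omega_R\cap\mathrm{supp}X$ by balls $B_{r_i}(x_i)$, centered in this set, such that $r_i=\frac1{10}\mathrm{dist}(x_i,\partial\Omega_R)$ and the balls $B_{r_i/5}(x_i)$ are disjoint. Each ball $B_{2r_i}(x_i)$ meets at most $C$ of the others, and these have comparable radii. For each $r>0$, at most $C(R/r)^2$ indices satisfy $r\leq r_i<2r$.

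Let $m_i:=\inf_{B_{r_i}(x_i)}u$, let $\rho_i$ be given by Lemma \ref{lem:sphere}, and set
$$E_i:=B_{\rho_i}(x_i)\smallsetminus\bigcup_{j<i}B_{\rho_j}(x_j).$$
The boundary of $E_i$ lies in the spheres $\partial B_{\rho_j}(x_j)$ which meet $\overline{B_{\rho_i}(x_i)}$. As $\mathrm{div}\,T=0$,
$$\Big|\int_{E_i}T:DX\Big|\leq\int_{\partial E_i}|T|\,|X-X(x_i)|\leq\frac{Cr_i}R\int_{\partial E_i}|T|.$$
Adding these inequalities and using \eqref{eq:I} and Lemma \ref{lem:sphere}, we get
\begin{equation}\label{eq:I2}
I\leq\frac{C\log(2+R)}R\sum_ir_im_i^2.
\end{equation}

Each $y\in\partial\Omega_R\cap B_{20r_i}(x_i)$ is touched by a ball of radius $10r_i$ contained in $\Omega_R$. Its center is joined to $x_i$ by a chain of at most $C$ balls in $\Omega_R$ of radius $cr_i$. Since $u$ is positive and superharmonic, Hopf's barrier gives $|\nabla u(y)|\geq cm_i/r_i$. These boundary patches have area at least $cr_i^2$, and those with $r\leq r_i<2r$ have bounded overlap. Combining this with Lemma \ref{lem:inf} we obtain
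$$\sum_{r\leq r_i<2r}m_i^2\leq C\min\{I,\,R^2r^{-2-2\alpha}\}.$$
Summing over dyadic values of $r$ we get, for every $\bar r>0$,
$$\sum_ir_im_i^2\leq C\bar rI+CR^2\bar r^{-1-2\alpha}.$$
We take $\bar r:=cR/\log(2+R)$, with $c$ so small that the first term can be absorbed in \eqref{eq:I2}. Then $I\leq CR^{-2\alpha}(\log(2+R))^{2+2\alpha}$, and \eqref{eq:M} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statements $(a)$, $(b)$ and $(c)$ follow from Propositions \ref{prop:charge} and \ref{prop:mass}, because $\|u\|^2\leq C\cM$. To prove compactness we fix $R$ and allow the constants to depend on it.

We claim that the centers of the solutions in $\cS_R$ are bounded. By Corollary \ref{cor:decay}, $\int((x-\xi)\cdot e_0)^+d\nu\leq C$. Then Lemma \ref{lem:nu} gives $\int((x-\xi)\cdot e_0)^-d\nu\leq C$, and so
$$\nu\big(\{x\cdot e_0<\tfrac34|\xi|\}\big)\leq C/|\xi|.$$
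Assume that $|\xi|\to\infty$ along a sequence of solutions. If $u(x)\geq s>0$, the gradient bound shows that $\nu(B_1(x))\geq c_s>0$. Hence $u\to0$ uniformly in $\{x\cdot e_0<\frac12|\xi|\}$. Since $N/\alpha>q-1$ and $\cM\leq C$, the integral of $u^{N/\alpha}$ over this half-space tends to $0$.

Now we move planes in the opposite direction. For $\lambda\geq\frac12|\xi|>R$, let $H_\lambda:=\{x\cdot e_0<\lambda\}$. This half-space contains the obstacle, and $w_{H_\lambda}>0$ on the obstacle. So \eqref{eq:small} holds for $E:=\{x\in H_\lambda:w_{H_\lambda}(x)<0\}$. If $|\xi|$ is large, it shows that $w_{H_\lambda}\geq0$ in $H_\lambda$ for $\lambda=\frac12|\xi|$.

The set of those $\lambda\geq\frac12|\xi|$ for which this inequality holds is closed. It is also open, since $w_{H_\lambda}\geq0$ implies $w_{H_\lambda}>0$ in $H_\lambda$ by the strong maximum principle, and then \eqref{eq:small} applies to nearby values of $\lambda$. Hence $u(x)\leq u(x^*)$ in $H_\lambda$ for all large $\lambda$. Letting $\lambda\to\infty$ we get $u\leq0$, a contradiction. This proves the claim.

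Corollary \ref{cor:decay} and Lemma \ref{lem:sup} now give $u\leq C(1+|x|)^{2-N}$ for all $u\in\cS_R$. So every sequence in $\cS_R$ has a subsequence $(u_k)$ which converges locally uniformly to some $u\geq0$, and $f(u_k)\to f(u)$ in $L^{2N/(N+2)}$. Therefore $u_k\to u$ in $D_0^{1,2}(\Omega_R)$, and $u$ solves \eqref{prob}. Finally, $\|u_k\|^2\leq C\|u_k\|^{2^*}$ shows that $u\neq0$. Thus $u\in\cS_R$.
\end{proof}

\section{Solutions with many peaks}\label{sec:peaks}

From now on $\Omega_R=\{|x|>R\}$, $f$ satisfies $(f1)$ and $(f2)$, and $f(s):=0$ for $s<0$. In this section we prove Theorem \ref{thm:peaks}$(a)$.

We recall the following facts; see \cite{bl,cm,v} and \cite[Sections 2 and 3]{cmp}. The ground state energy $c_0>0$ is the infimum of $\sup_{t>0}J(tu)$ over $D^{1,2}(\R^N)\smallsetminus\{0\}$, and it is attained. If $u\geq0$ and $J(u)=\max_{t>0}J(tu)=c_0$, then $u$ is a positive solution to \eqref{limprob}, and it is radial about some point.

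Let $\mathcal G$ be the set of these ground states which are radial about $0$. Each $\omega\in\mathcal G$ satisfies $\omega'(r)<0$ for $r>0$. By Newton's theorem, the potential of a radial density $g\geq0$ is at most $(\int g)\Phi$. So Proposition \ref{prop:charge}, applied to $\R^N$, gives $A>0$ such that
\begin{equation}\label{eq:A}
\omega(x)\leq\Big(\int f(\omega)\Big)\Phi(x)\leq\frac A2|x|^{2-N}\qquad\text{for all }\omega\in\mathcal G.
\end{equation}
Moreover, $\|\omega\|^2\leq C\omega(0)^{q-2^*}\|\omega\|^{2^*}$, and $\|\omega\|\leq C$ by $(f2)$. Hence there is $s_0>0$ such that $\omega(0)\geq2s_0$ for all $\omega\in\mathcal G$.

For $n\geq2$ and $\rho\geq R$ set
$$\zeta_j:=(\rho\,\mathrm e^{2\pi\mathrm ij/n},0),\qquad V_\rho(x):=\sum_{j=0}^{n-1}|x-\zeta_j|^{2-N},\qquad d(x):=\min_j|x-\zeta_j|.$$
The next lemma is where the number $\nn$ comes from.

\begin{lemma}\label{lem:weight}
If $2\leq n\leq\nn(\rho)$, then
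\begin{equation}\label{eq:V}
0\leq V_\rho-d^{2-N}\leq Cn/\nn(\rho).
\end{equation}
Given $\eta>0$, there are $\ell\geq1$ and $\eps>0$ such that, if $2\leq n\leq\eps\,\nn(\rho)$, the function $P:=V_\rho^{q-2}1_{\{d\geq\ell\}}$ satisfies
\begin{equation}\label{eq:kato}
\Phi*P\leq\eta,\qquad\Phi*(PV_\rho)\leq\eta V_\rho,\qquad\int Pu^2\leq\eta\|u\|^2\quad\text{for all }u\in D^{1,2}(\R^N).
\end{equation}
\end{lemma}

\begin{proof}
If $\zeta_0$ is the vertex closest to $x$, then $|x-\zeta_{\pm j}|\geq\max\{d,2j\rho/n\}$ for $1\leq j\leq n/2$. Hence,
$$V_\rho-d^{2-N}\leq C\sum_{j=1}^n\Big(d+\frac{j\rho}n\Big)^{2-N}\leq\frac{Cn}\rho\int_0^\rho(d+s)^{2-N}ds.$$
The sum is at most $C(n/\rho)^{N-2}$ if $N\geq4$, and at most $C(n/\rho)\log n$ if $N=3$. This gives \eqref{eq:V}. Let $\delta(x)\leq d(x)$ be the distance from $x$ to the circle through the points $\zeta_j$.

If $N\geq4$, the last integral shows that $V_\rho\leq Cd^{3-N}$ where $d\geq1$. So $P\leq C\max\{\delta,\ell\}^{-\beta'}$, with $\beta':=(N-3)(q-2)>2$. The tube $\{\delta\leq s\}$ meets any ball of radius $r$ in a set of volume at most $C\min\{r^N,rs^{N-1}\}$, so its potential is at most $Cs^2$. Summing over dyadic $s\geq\ell$ we get $\Phi*P\leq C\ell^{2-\beta'}$.

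If $N=3$, then $q>6$ and
$$P\leq C\sum_j|x-\zeta_j|^{2-q}1_{\{|x-\zeta_j|\geq\ell\}}+C\Big(\frac n\rho\log\Big(1+\frac\rho\delta\Big)\Big)^{q-2}.$$
The potential of the $j$-th summand is at most $C\min\{\ell^{4-q},\ell^{5-q}|x-\zeta_j|^{-1}\}$. For the unit circle, the function $(\log(1+1/\delta))^{q-2}$ lies in $L^1\cap L^2$, so its potential is bounded. By scaling and \eqref{eq:V},
$$\Phi*P\leq C\ell^{4-q}+C\eps+C(n/\rho)^{q-2}\rho^2\leq C\ell^{4-q}+C\eps+C\eps^{q-2}.$$

In both cases $\sup\Phi*P$ is as small as we like. The second inequality in \eqref{eq:kato} now follows from
$$\Phi(x-y)\Phi(y-\zeta)\leq2^{N-2}\Phi(x-\zeta)\big(\Phi(x-y)+\Phi(y-\zeta)\big).$$
The third one holds because $\varphi:=\Phi*P$ is a positive solution of $-\Delta\varphi\geq P\varphi/\sup\varphi$.
\end{proof}

Let $\Lambda_\rho:=\{d<\ell\}$. For $s\geq0$ we define
$$W_\rho:=\frac{f(AV_\rho)}{AV_\rho}\,1_{\R^N\smallsetminus\Lambda_\rho},\qquad g_\rho(x,s):=\begin{cases}f(s)&\text{if }x\in\Lambda_\rho,\\ \min\{f(s),W_\rho(x)s\}&\text{otherwise,}\end{cases}$$
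and $g_\rho(x,s):=0$ for $s<0$. As $W_\rho\leq CP$, we can fix $\ell$ and $\eps_0$ such that $W_\rho$ satisfies \eqref{eq:kato} with $\eta=\frac12$ whenever $2\leq n\leq\eps_0\nn(\rho)$. We assume from now on that $2\leq n\leq\eps_0\nn(R)$. Since $\Phi*1_{\Lambda_\rho}\leq C$ by \eqref{eq:V}, we also have
\begin{equation}\label{eq:hardy}
\int_{\Lambda_\rho}u^2\leq C\|u\|^2.
\end{equation}
Note that $g_\rho\leq f$, and that $g_\rho(x,s)=f(s)$ if $s\leq AV_\rho(x)$. By $(f2)$, $g_\rho(x,s)/s$ is nondecreasing in $s>0$, and strictly increasing if $x\in\Lambda_\rho$.

Let $\mathcal E$ be the space of functions in $D_0^{1,2}(\Omega_R)$ which are invariant under $\Gamma_n$ and under $(z,y)\mapsto(\bar z,y)$. With $G_\rho(x,s):=\int_0^sg_\rho(x,t)\,dt$, we set
$$J_\rho(u):=\frac12\|u\|^2-\int G_\rho(x,u),\qquad c(\rho):=\inf_{u\in\mathcal E\smallsetminus\{0\}}\ \sup_{t>0}J_\rho(tu).$$
For $u>0$ in $\Omega_R$, the function $t\mapsto J_\rho(tu)$ has exactly one critical point in $(0,\infty)$, which is its maximum.

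\begin{lemma}\label{lem:level}
For each $\rho\geq R$ there is a positive solution $u_\rho\in\mathcal E$ to $-\Delta u=g_\rho(x,u)$ in $\Omega_R$ with $J_\rho(u_\rho)=c(\rho)$ and $\|u_\rho\|^2\leq Cc(\rho)$. The function $c$ is lower semicontinuous, and $c(\rho)<nc_0$ for $\rho$ large enough.
\end{lemma}

\begin{proof}
By $(f2)$ and \eqref{eq:kato}, $J_\rho$ has the mountain pass geometry and
$$J_\rho(u)-\frac1\theta J_\rho'(u)u\geq\Big(\frac12-\frac1\theta\Big)\Big(\|u\|^2-\int W_\rho u^2\Big)\geq c\|u\|^2.$$
As $\Lambda_\rho$ is bounded, $p<2^*$ and $W_\rho\in L^{N/2}$, the Palais--Smale condition holds. The mountain pass theorem and the principle of symmetric criticality give a positive solution $u_\rho$ with $J_\rho(u_\rho)\leq c(\rho)$. Equality holds because $J_\rho(u_\rho)=\max_tJ_\rho(tu_\rho)$. If $\rho_k\to\rho$ and $c(\rho_k)$ is bounded, the same compactness shows that a subsequence of $(u_{\rho_k})$ converges to a nontrivial critical point of $J_\rho$. So $c$ is lower semicontinuous.

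For the last statement we let the constants depend on $n$ and $R$. Fix $\omega\in\mathcal G$ and a smooth radial function $0\leq\chi\leq1$ with $\chi=0$ in $B_R$ and $\chi=1$ outside $B_{2R}$. Set
$$v:=\chi\max_j\omega(\cdot-\zeta_j)\in\mathcal E.$$
By \eqref{eq:A}, $J_\rho(tv)=J(tv)$ for $t\in[0,2]$. In the sector $S:=\{|\arg z|<\pi/n\}$ the maximum is $\omega_0:=\omega(\cdot-\zeta_0)$. Hence, for $t\in[0,2]$,
$$J(tv)=n\Big(J(t\omega)-\frac{t^2}2\int_{\R^N\smallsetminus S}|\nabla\omega_0|^2+\int_{\R^N\smallsetminus S}F(t\omega_0)\Big)+O(\rho^{4-2N}).$$
Since $r^{N-1}|\omega'(r)|$ has a positive limit, the first integral is of exact order $\rho^{2-N}$. The second one is $O(\rho^{N-(N-2)q})=o(\rho^{2-N})$. So, for large $\rho$, the maximum of $J_\rho(tv)$ is attained at some $t$ close to $1$, and it is at most $nc_0-c\rho^{2-N}$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $\rho_k\geq R_k$ and $2\leq n_k\leq\eps_0\nn(R_k)$ be such that $n_k/\nn(\rho_k)\to0$ and $c(\rho_k)\leq n_kc_0$, where $c(\rho_k)$ and $u_k:=u_{\rho_k}$ correspond to $R_k$ and $n_k$. Then, after passing to a subsequence, $c(\rho_k)/n_k\to c_0$, and there are $\omega\in\mathcal G$ and $\rho_k'\geq R_k$ such that $\rho_k'-\rho_k$ is constant,
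$$u_k\big(\cdot+(\rho_k',0)\big)\to\omega\quad\text{in }\mathcal C^1_{\mathrm{loc}}(\R^N),\qquad\text{and}\qquad u_k\leq AV_{\rho_k'}\quad\text{for large }k.$$
\end{lemma}

\begin{proof}
We have $\|u_k\|^2\leq Cn_k$. The sector $S$ contains $B_{\rho_k/n_k}(\zeta_0)$, and $\rho_k/n_k\to\infty$. So, by symmetry and \eqref{eq:hardy}, $v_k:=u_k(\cdot+\zeta_0)$ is bounded in $H^1_{\mathrm{loc}}(\R^N)$. As $0\leq g_{\rho_k}\leq f$ and $f$ is subcritical, $v_k$ is locally uniformly bounded and H\"older continuous. In particular, $u_k\leq C$ in $\Lambda_{\rho_k}$, and therefore
$$u_k\leq CV_{\rho_k}+\Phi*(W_{\rho_k}u_k).$$
Each $u_k$ is bounded. Iterating this inequality and using \eqref{eq:kato} we get $u_k\leq CV_{\rho_k}$. Moreover, $\frac12\|u_k\|^2\leq\int_{\Lambda_{\rho_k}}f(u_k)u_k$, so \eqref{eq:hardy} yields $\sup_{\Lambda_{\rho_k}}u_k\geq c$.

Hence, a subsequence of $(v_k)$ converges locally uniformly to some $v\neq0$. By \eqref{eq:V}, $0\leq v\leq C|x|^{2-N}$ and
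$$-\Delta v=g_\infty(x,v),\qquad v\in D_0^{1,2}(\mathbb H).$$
Here $\mathbb H$ is $\R^N$ if $\rho_k-R_k\to\infty$ and a half-space if $\rho_k-R_k$ converges, and $g_\infty$ is defined like $g_\rho$, with $B_\ell$ and $|x|^{2-N}$ in place of $\Lambda_\rho$ and $V_\rho$. Let $G_\infty$ and $J_\infty$ be the corresponding primitive and functional. Applying Fatou's lemma to $\frac12g_{\rho_k}(x,u_k)u_k-G_{\rho_k}(x,u_k)\geq0$ in $S$, we obtain
$$c_0\geq\liminf_{k\to\infty}\frac{c(\rho_k)}{n_k}\geq J_\infty(v)=\max_{t>0}J_\infty(tv)\geq\max_{t>0}J(tv)\geq c_0.$$
So equality holds throughout. If $t_*$ maximizes $J(tv)$, then $t_*v$ is a ground state. It is positive, so $\mathbb H=\R^N$. Furthermore $J_\infty(t_*v)=c_0$, so $t_*$ maximizes $J_\infty(tv)$, and $t_*=1$. By symmetry, $v=\omega(\cdot-(\sigma,0))$ for some $\omega\in\mathcal G$ and $\sigma\in\R$. We set $\rho_k':=\rho_k+\sigma$. Then $\rho_k'\geq R_k$ for large $k$, and the convergence is $\mathcal C^1_{\mathrm{loc}}$ by elliptic estimates.

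It remains to estimate $u_k\leq\Phi*f(u_k)$. Let $\zeta_j'$ be the vertices for $\rho_k'$, and let $L\geq2|\sigma|$. Outside the balls $B_L(\zeta_j')$ we have $f(u_k)\leq CV_{\rho_k'}^{q-1}$, with $C$ independent of $L$. By Lemma \ref{lem:weight}, we can fix $L$ such that the potential of this part of $f(u_k)$ is at most $\frac A4V_{\rho_k'}$ for large $k$. In $B_L(\zeta_j')$ we have $f(u_k)\leq f(\omega(\cdot-\zeta_j'))+o(1)$ uniformly. By Newton's theorem and \eqref{eq:A}, the potential of this part is at most $(\frac A2+o(1))|x-\zeta_j'|^{2-N}$. Hence $u_k\leq AV_{\rho_k'}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peaks}$(a)$]
For fixed $R$ and $n$, Lemma \ref{lem:conc} shows that $\liminf_{\rho\to\infty}c(\rho)\geq nc_0$. So, by Lemma \ref{lem:level}, $c$ attains its minimum over $[R,\infty)$ at some $\rho$, and $c(\rho)<nc_0$. We define $u_{R,n}:=u_\rho$.

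It suffices to prove that every sequence $(R_k,n_k)$ with $n_k/\nn(R_k)\to0$ has a subsequence along which $u_{R_k,n_k}$ has the required properties. We take the subsequence given by Lemma \ref{lem:conc}, fix a large $k$, and write $u:=u_{R_k,n_k}$, $\rho:=\rho_k$ and $\rho':=\rho_k'$.

Let $t_*$ maximize $J(tu)$. As $g_\rho\leq f$, we have $t_*\leq1$. Thus $t_*u\leq AV_{\rho'}$, so $t_*$ is a critical point, and hence the maximum point, of $t\mapsto J_{\rho'}(tu)$. Using the minimality of $c(\rho)$ we get
$$J(t_*u)=J_{\rho'}(t_*u)\geq c(\rho')\geq c(\rho)=\max_{t>0}J_\rho(tu)\geq J_\rho(t_*u)\geq J(t_*u).$$
It follows that $t_*=1$ and $G_\rho(x,u)=F(u)$ almost everywhere. So $g_\rho(x,u)=f(u)$, that is, $u\in\cS_{R_k}$, and $J(u)=c(\rho)$. By Lemma \ref{lem:conc}, $J(u)/n_k\to c_0$.

Finally, $u\leq AV_{\rho'}$ and \eqref{eq:V} give $u<s_0$ outside the balls $B_L(\zeta_j')$, for some fixed $L$. In each of these disjoint balls $u$ is $\mathcal C^1$-close to $\omega(\cdot-\zeta_j')$, where $\omega(0)\geq2s_0$ and $\omega'<0$. So $\{u>s_0\}$ has exactly one component in each of them. In particular, $u$ is not $\Gamma_\infty$-invariant.
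\end{proof}

\section{The optimality of the estimates}\label{sec:remarks}

\begin{proof}[Proof of Theorem \ref{thm:peaks}$(b)$]
Let $u\in\cS_R$ be $\Gamma_n$-invariant but not $\Gamma_\infty$-invariant, with $n\geq2$. Then $v(z,y):=u(\mathrm e^{\mathrm i\phi}z,y)-u(z,y)$ is nontrivial for some $\phi$. As a function of $\arg z$, it is $\frac{2\pi}n$-periodic and has mean zero. Let $K:=\max|z|^2u^{q-2}$, which is attained by Lemma \ref{lem:sup}. From Wirtinger's inequality and \eqref{eq:f} we get
$$n^2\int\frac{v^2}{|z|^2}\leq\|v\|^2\leq CK\int\frac{v^2}{|z|^2}.$$
Hence $n^2\leq CK$.

The center of $u$ is fixed by $\Gamma_n$, so it is $0$. Corollary \ref{cor:decay} gives $|x|^2u^{q-2}\leq C$ for $|x|\geq CR$. Together with Lemma \ref{lem:sup}, this yields $K\leq CR^2$. Thus $n\leq CR$, which settles the case $N\geq4$.

For $N=3$, let $K$ be attained at $x_0=(z_0,y_0)$, and set $s:=u(x_0)^{-1/\alpha}\geq c$. Then $|z_0|/s=\sqrt K\geq cn$, so $c_1s\leq|z_0|/n$ for a small constant $c_1$. In $B:=B_{c_1s}(x_0)$ we have $|z|\geq|z_0|/2$, and hence $u\leq Cu(x_0)$. So the extension of $u$ by zero satisfies $-\Delta u\leq Cs^{-2}u$ in $B$. The mean value inequality for subsolutions and \eqref{eq:f} give
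$$\int_Bf(u)\geq cs^3u(x_0)^{q-1}=cs^{1-\alpha}\geq c.$$
The $n$ rotated copies of $B$ are disjoint. Therefore $n\leq C\cM$, and Proposition \ref{prop:mass} finishes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
The problem \eqref{prob} has a positive radial solution $u$ outside any ball; see \emph{\cite{el,cmp}}. By Hardy's inequality and \eqref{eq:f}, $u(x)\geq c|x|^{-\alpha}$ at some point with $|x|>R$. A positive radial superharmonic function which satisfies \eqref{eq:expansion} lies below $Q\Phi$, and every radial function in $D^{1,2}(\R^N)$ satisfies $|x|^{N-2}u(x)^2\leq C\|u\|^2$. Hence,
$$Q\geq cR^{N-2-\alpha}\qquad\text{and}\qquad\|u\|^2\geq cR^{N-2-2\alpha}.$$
So \emph{Theorem \ref{thm:main}}$(a)$ is optimal. Since $\alpha\to0$ as $q\to\infty$, the exponent $N-2$ in \emph{Theorem \ref{thm:main}}$(b)$ cannot be replaced by a smaller one which is independent of $q$.

Two questions remain open: the exact growth exponent of $\max_{\cS_R}J$ for a given $q$ when $N\geq4$, and the exact power of the logarithm in \emph{Corollary \ref{cor:N=3}}.
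\end{remark}

\end{document}
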